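\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\Var}{\mathrm{Var}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[SDEs with multiplicative L\'evy noise]
{\bfseries Regularity and Ergodicity for SDEs with Multiplicative
L\'evy Noise via Synchronous Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimates and the exponential
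ergodicity obtained by Liang and Wang for SDEs with multiplicative pure
jump L\'evy noise. No coupling process has to be constructed: we only use
two solutions driven by the same noise, stopped at its first jump above a
fixed size. This gives a comparison principle for moduli of continuity,
and each theorem follows by inserting one explicit modulus. The argument
also removes the logarithmic factor from the gradient estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $Z$ be a pure jump L\'evy process in $\R^d$ with L\'evy measure $\nu$,
the jumps of size at most one being compensated. This paper concerns the
stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,\qquad X_0=x\in\R^d,
\end{equation}
with a Borel drift $b$. We adopt the standing hypotheses of Liang and Wang
\cite{LW}.
\begin{itemize}
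\item For every $x$, equation \eqref{sde} has a non-explosive, pathwise
unique strong solution. As usual, the solutions then form a strong Markov
family in the filtration of $Z$. We write $P_tf(x)=\Ee^xf(X_t)$ for $f$ in
the space $B_b(\R^d)$ of bounded Borel functions.
\item The matrix $\sigma$ is bounded, Lipschitz and uniformly invertible.
Thus there are $\Lambda\ge1$ and $L_\sigma>0$ such that, in operator norm,
\[
\|\sigma(x)\|\vee\|\sigma(x)^{-1}\|\le\Lambda,\qquad
\|\sigma(x)-\sigma(y)\|\le L_\sigma(|x-y|\wedge1).
\]
\item For some $\alpha\in(0,2)$, $\eta\in(0,1)$ and $c_0>0$, either
\begin{itemize}
\item[(i)] $\nu(dz)\ge c_0\I_{\{|z|\le\eta\}}|z|^{-d-\alpha}\,dz$; or
\item[(ii)] $\nu(dz)\ge c_0\I_{\{0<z_1\le\eta\}}|z|^{-d-\alpha}\,dz$, and
every $\sigma(x)$ is diagonal.
\end{itemize}
\end{itemize}
In particular, $\nu$ need not be symmetric, and it is not bounded above by
a stable L\'evy measure. Our aim is a short, self-contained proof of
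Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{LW}.

The proof in \cite{LW} extends the refined basic coupling of Luo and Wang
\cite{LuW} to multiplicative noise. It builds a coupling operator from the
overlap of $\nu$ with an affine image of $\nu$, and constructs the
corresponding process by interlacing. The operator is then estimated term
by term, and the overlap is bounded from below and from above. For
ergodicity, the remaining steps are taken from \cite{LuW}. This
construction was later placed in a general framework in \cite{LSW}. We know
of no other proof under these hypotheses.

Here both solutions are driven by the same noise. Such solutions may never
meet, but they do not need to. The quantity to be estimated has the form
$F(x)-F(y)$ with $F=P_tf$, and
\begin{equation}\label{swap}
\begin{split}
&[F(x_1)-F(y_1)]+[F(x_2)-F(y_2)]\\
&\qquad=[F(x_1)-F(y_2)]+[F(x_2)-F(y_1)].
\end{split}
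\end{equation}
So the outcomes of two synchronous jumps can be paired afresh among the
values of $F$, with no change to any path. We do this for the jumps in a
single ball, where a volume comparison replaces all overlap estimates.
Stopping at the first jump above a fixed size then gives a maximum
principle, which needs no a priori regularity of $P_tf$ or $b$.

Several ingredients are borrowed. The map by which we pair two jumps is
the map $\Psi$ of \cite{LW}, and the step length $|x-y|\wedge\kappa$ comes
from \cite{LuW}. Obtaining a concave modulus of continuity from a maximum
principle is the method of Ishii and Lions \cite{IL}; nonlocal versions
appear in \cite{BCI,BCCI,KNV}. Its relation to coupling is explained by
Porretta and Priola \cite{PP}. Porretta \cite{Po} uses it to prove decay
estimates for Fokker--Planck equations with L\'evy diffusion, and this is
the closest earlier work in spirit. Couplings of L\'evy measures are used
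inside maximum principles in \cite{GMS,PR}. In place of the theory of
classical or viscosity solutions, we use the stopping argument of
Proposition \ref{P:comp}.

\medskip

The first result is the regularity of the semigroup.

\begin{theorem}\label{T1}
Suppose that, for some $K_1\ge0$ and $\beta\in[0,1]$ with $\alpha+\beta>1$,
\begin{equation}\label{b1}
\<b(x)-b(y),x-y\>\le K_1|x-y|^{1+\beta}\quad\text{whenever }|x-y|\le1.
\end{equation}
Let $p\in[0,1]$ satisfy $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$, and let
$\theta\in(0,1]$ satisfy $\theta<\alpha+p$. Then there is $C>0$ such that,
for all $f\in B_b(\R^d)$ and $t>0$,
\begin{equation}\label{grad}
\sup_{x\ne y}\frac{|P_tf(x)-P_tf(y)|}{|x-y|^\theta}
\le C\|f\|_\infty(t\wedge1)^{-\theta/\alpha}.
\end{equation}
Since $p=0$ is always admissible, \eqref{grad} holds without any moment
condition
\begin{itemize}
\item[(1)] for $\theta=1$, if $\alpha\in(1,2)$;
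\item[(2)] for every $\theta\in(0,\alpha)$, if $\alpha\in(0,1]$.
\end{itemize}
\end{theorem}

Assertions (1) and (2) give \cite[Theorem 1.1]{LW}, where the bound in (1)
carries an additional power of $\log(1/t)$. By scaling of the stable
process, the exponent $\theta/\alpha$ is optimal. Gradient estimates for
more special noises were obtained by other methods in \cite{WXZ,CHZ}.

Two points in the statement of \cite[Theorem 1.1]{LW} need care. First, its
bounds are printed for all $t>0$, but they are small-time bounds: the first
vanishes for $t\ge1$ and the second tends to $0$ as $t\to\infty$. Second,
``locally $\beta$-H\"older'' must mean that
$|b(x)-b(y)|\le K_1|x-y|^\beta$ whenever $|x-y|\le1$, which is how it is
used there, and which implies \eqref{b1}. Example \ref{Ex} shows that the
statement is false if either point is read otherwise.

We turn to the long-time behaviour. Let $W_1$ be the $L^1$-Wasserstein
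distance, and let $\|\mu\|_{\Var}=\sup_{\|f\|_\infty\le1}|\mu(f)|$.

\begin{theorem}\label{T2}
Suppose that $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$ and that, for some
$\beta\in[0,1]$, $K_1,l_0\ge0$ and $K_2>0$,
\begin{equation}\label{b2}
\frac{\<b(x)-b(y),x-y\>}{|x-y|}\le
\begin{cases}
K_1|x-y|^\beta,&0<|x-y|<l_0,\\
-K_2|x-y|,&|x-y|\ge l_0.
\end{cases}
\end{equation}
Then there are $C,\lambda>0$ such that, for all $x,y\in\R^d$ and $t>0$,
\begin{equation}\label{tv}
\|\delta_xP_t-\delta_yP_t\|_{\Var}\le Ce^{-\lambda t}(1+|x-y|).
\end{equation}
If $\alpha+\beta>1$, the constants can be chosen so that also
\begin{equation}\label{w1}
W_1(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t}|x-y|.
\end{equation}
\end{theorem}

\begin{corollary}\label{C3}
In Theorem $\ref{T2}$, let $\alpha+\beta>1$. Then $(P_t)$ has exactly one
invariant probability measure $\mu$, and there are $C,\lambda>0$ with
\[
W_1(\delta_xP_t,\mu)+\|\delta_xP_t-\mu\|_{\Var}\le C(1+|x|)e^{-\lambda t},
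\qquad x\in\R^d,\ t>0.
\]
\end{corollary}

These are \cite[Theorem 1.2 and Corollary 1.3]{LW}, including the case
$\beta=0$ of \eqref{tv} for every $\alpha$. Additive noise was treated
earlier in \cite{Wa,Ma,LuW}. For multiplicative isotropic stable noise with
$\alpha>1$, coupling arguments also appear in \cite{JZ,YY}. The modulus we
use for Theorem \ref{T2} is of the kind found in \cite{Eb,LuW}, and giving
it a jump at the origin to control the total variation follows
\cite{Ma,LuW}.

\medskip

Section \ref{sec2} contains the one estimate we need for the generator of
the synchronous coupling. Section \ref{sec3} turns it into the comparison
principle. In Section \ref{sec4} we deduce the results above and give the
example.

\section{Synchronous coupling operator and preliminary estimates}\label{sec2}

\subsection{A ball of jumps}
The next lemma is the only place where (i) or (ii) is used. Set
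\[
\kappa=\frac{\eta}{5\Lambda},\qquad
c=\frac{c_0v_d}{2\Lambda^d(5\Lambda)^{d+\alpha}},
\]
where $v_d$ is the volume of the unit ball. For $0<h\le\kappa$, let $\xi_h$
be uniformly distributed on the open ball with centre $(\pm3h,0,\dots,0)$
and radius $h$. In case (i) take the sign $+$. In case (ii) take the sign
of $\sigma_{11}$, which is constant because $\sigma_{11}$ is continuous and
never zero.

\begin{lemma}\label{L:ball}
Let $0<h\le\kappa$, $x\in\R^d$ and $|v|\le h$. For every Borel function
$V\ge0$,
\[
ch^{-\alpha}\,\Ee V\big(\sigma(x)^{-1}(\xi_h+v)\big)
\le\frac12\int_{\{h/\Lambda<|z|\le1\}}V(z)\,\nu(dz).
\]
\end{lemma}

\begin{proof}
Since $h<|\xi_h+v|<5h$, the vector $z=\sigma(x)^{-1}(\xi_h+v)$ satisfies
$h/\Lambda<|z|<5\Lambda h\le\eta$. In case (ii) it also satisfies $z_1>0$.
Hence $\nu(dz)\ge c_0(5\Lambda h)^{-d-\alpha}\,dz$ on its range. Its
density there is $|\det\sigma(x)|/(v_dh^d)\le\Lambda^d/(v_dh^d)$, and the
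claim follows from the choice of $c$.
\end{proof}

\subsection{The estimate for the operator}
A \emph{modulus} is a nondecreasing concave function
$\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ which is $C^2$ on
$(0,\infty)$. It may jump at $0$. We say that $f$ \emph{has modulus} $\psi$
if $f(x)-f(y)\le\psi(|x-y|)$ for all $x,y$.

Write $x^z=x+\sigma(x)z$. For $x\ne y$ we always use the notation
\[
r=|x-y|,\qquad\omega=\frac{x-y}{r},\qquad\rho=r\wedge\kappa,\qquad
A=\sigma(x)-\sigma(y),
\]
so that $x^z-y^z=r\omega+Az$. The generator of two solutions driven by the
same noise acts on $\psi(|x-y|)$ by
\begin{align*}
\widetilde L\psi(x,y)={}&\psi'(r)\<b(x)-b(y),\omega\>\\
&+\int\Big(\psi(|x^z-y^z|)-\psi(r)
-\psi'(r)\<\omega,Az\>\I_{\{|z|\le1\}}\Big)\,\nu(dz).
\end{align*}
Let $B:(0,\infty)\to\R$ be a locally bounded function with
$\<b(x)-b(y),\omega\>\le B(r)$ for all $x\ne y$. Put
$K_0=L_\sigma^2\int_{\{|z|\le1\}}|z|^2\,\nu(dz)$ and
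\begin{align*}
H\psi(r)&=\big(B(r)+K_0(r\wedge1)\big)\psi'(r)
+\int_{\{|z|>1\}}\!\big(\psi(r+L_\sigma(r\wedge1)|z|)-\psi(r)\big)\,\nu(dz),\\
G\psi(r)&=\psi(r)-\psi(r-\rho)-\rho\,\psi'(r).
\end{align*}
By concavity, $G\psi\ge0$. The term $H\psi$ is the crude bound for
$\widetilde L\psi$, and $G\psi$ is what we gain from \eqref{swap}.

\begin{proposition}\label{P:est}
Let $\psi$ be a modulus with $H\psi<\infty$. Then
$\widetilde L\psi(x,y)\le H\psi(r)$ for $x\ne y$. Suppose moreover that
$F\in B_b(\R^d)$ and $D\ge0$ satisfy
\[
w(x,y):=\psi(|x-y|)+D-F(x)+F(y)\ge0\quad\text{for all }x,y\in\R^d.
\]
Then, for $x\ne y$ and $h\in[\rho,\kappa]$,
\begin{equation}\label{key}
\begin{split}
\widetilde L\psi(x,y)\le{}&H\psi(r)
-ch^{-\alpha}\big(G\psi(r)+D\I_{\{r\le\kappa\}}\big)\\
&+\int_{\{|z|>h/\Lambda\}}w(x^z,y^z)\,\nu(dz).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $s\ge r$ and $v\in\R^d$ we have
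$|s\omega+v|\le(|s\omega+v|^2+s^2)/(2s)$, which is at most
$s+\<\omega,v\>+|v|^2/(2r)$. Since $\psi$ lies below its tangent at $r$,
\begin{equation}\label{tan}
\psi(|s\omega+v|)\le\psi(r)
+\psi'(r)\Big(s-r+\<\omega,v\>+\frac{|v|^2}{2r}\Big).
\end{equation}
Define
\[
q(z)=\psi'(r)\Big(\<\omega,Az\>+\frac{|Az|^2}{r}\Big),\qquad
Q(z)=\psi(r)+q(z)-\psi(|x^z-y^z|).
\]
Then $Q\ge0$ by \eqref{tan} with $s=r$. For $|z|\le1$, the integrand in
$\widetilde L\psi$ equals $\psi'(r)|Az|^2/r-Q(z)$. As
$\|A\|\le L_\sigma(r\wedge1)$, we get
\begin{equation}\label{crude}
\widetilde L\psi(x,y)\le H\psi(r)-\int_{\{|z|\le1\}}Q(z)\,\nu(dz),
\end{equation}
which proves the first assertion.

Now let $z=\sigma(x)^{-1}\xi_h$ and $z'=\sigma(y)^{-1}(\xi_h+\rho\omega)$.
Then
\[
x^z-y^{z'}=(r-\rho)\omega,\qquad x^{z'}-y^z=(r+\rho)\omega+A(z+z').
\]
The first identity is immediate, and the two left sides add up to
$2r\omega+A(z+z')$. Note that $x^z=y^{z'}$ if $r\le\kappa$. From $w\ge0$,
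\eqref{tan} and $|A(z+z')|^2\le2|Az|^2+2|Az'|^2$ we obtain
\begin{align*}
F(x^z)-F(y^{z'})&\le\psi(r-\rho)+D\I_{\{r>\kappa\}},\\
F(x^{z'})-F(y^z)&\le\psi(r)+\rho\,\psi'(r)+q(z)+q(z')+D.
\end{align*}
Add these inequalities and use \eqref{swap}. In terms of the nonnegative
function
\[
V(v):=Q(v)+w(x^v,y^v)=\psi(r)+q(v)+D-F(x^v)+F(y^v),\qquad v\in\R^d,
\]
the result reads
\[
G\psi(r)+D\I_{\{r\le\kappa\}}\le V(z)+V(z').
\]
Taking expectations and applying Lemma \ref{L:ball} to each term on the
right gives
\[
ch^{-\alpha}\big(G\psi(r)+D\I_{\{r\le\kappa\}}\big)
\le\int_{\{|z|\le1\}}Q(z)\,\nu(dz)
+\int_{\{|z|>h/\Lambda\}}w(x^z,y^z)\,\nu(dz).
\]
Together with \eqref{crude}, this is \eqref{key}.
\end{proof}

\section{Comparison of moduli via synchronous coupling}\label{sec3}

Both theorems will follow from the next statement.

\begin{proposition}\label{P:comp}
Let $(\psi_t)_{0\le t\le T}$ be moduli such that $(t,r)\mapsto\psi_t(r)$ is
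$C^{1,2}$ on $[0,T]\times(0,\infty)$. Suppose that, for some constant
$N\ge0$,
\begin{equation}\label{super}
H\psi_t(r)-\partial_t\psi_t(r)\le N\wedge\big(c\rho^{-\alpha}G\psi_t(r)\big),
\qquad 0\le t\le T,\ r>0.
\end{equation}
If $f\in B_b(\R^d)$ has modulus $\psi_0$, then $P_tf$ has modulus $\psi_t$
for every $t\le T$.
\end{proposition}

\begin{proof}
Set $k_t(x,y)=\widetilde L\psi_t(x,y)-\partial_t\psi_t(r)$ for $x\ne y$,
and $k_t(x,x)=0$. By Proposition \ref{P:est} and \eqref{super}, $k_t\le N$.

(1) \emph{It\^o's formula.} Let $X$ and $Y$ solve \eqref{sde} with the same
$Z$, starting from $x\ne y$. We claim that, for $t\le T$ and any stopping
time $S\le t$,
\begin{equation}\label{ito}
\Ee\,\psi_{t-S}(|X_S-Y_S|)-\Ee\int_0^Sk_{t-s}(X_s,Y_s)\,ds\le\psi_t(r).
\end{equation}
Since $\psi\ge0$ and $k\le N$, both expectations are then finite.

Let $\zeta$ be the first time at which $X=Y$. By pathwise uniqueness, $X=Y$
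from then on. The times $\zeta_n=\inf\{s:|X_s-Y_s|\le1/n\}$ increase to
$\zeta$, because $X_{s-}=Y_{s-}$ forces $X_s=Y_s$. Put
\[
M_s=\psi_{t-s}(|X_s-Y_s|)-\int_0^sk_{t-u}(X_u,Y_u)\,du,\qquad s\le t.
\]
For $n>1/r$, It\^o's formula shows that $M_{\cdot\wedge\zeta_n}$ is a local
martingale. Here the singularity at $0$ can be reached only by the last
jump, which enters the formula through the values of $\psi$ alone; and the
large jumps can be compensated because, by \eqref{super}, the integral in
$H\psi_t$ is locally bounded on $[0,T]\times(0,\infty)$. As $M\ge-Nt$, it
follows that $\Ee M_{S\wedge\zeta_n}\le\psi_t(r)$. Since $\psi\ge0$, and
since $\psi$ and $k$ vanish on the diagonal, we have
$M_S\le\liminf_nM_{S\wedge\zeta_n}$. Fatou's lemma gives \eqref{ito}.

(2) \emph{The excess.} Let $u_t(x,y)=P_tf(x)-P_tf(y)$ and
\[
D=\sup\big\{u_t(x,y)-\psi_t(|x-y|):0\le t\le T,\ x,y\in\R^d\big\}
\le2\|f\|_\infty.
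\]
Suppose, for a contradiction, that $D>0$. The function
\[
w_t(x,y)=\psi_t(|x-y|)+D-u_t(x,y)
\]
is nonnegative and has infimum $0$ over all $(t,x,y)$. Also $w_0\ge D$ and
$w_t(x,x)=D$. Choose $\delta\in(0,\kappa]$ with $c\delta^{-\alpha}D\ge N$,
and let $\Gamma=\{z:|z|>\delta/\Lambda\}$. Then
\begin{equation}\label{kw}
k_t(x,y)\le\int_\Gamma w_t(x^z,y^z)\,\nu(dz)
\quad\text{for all }t\le T\text{ and }x,y\in\R^d.
\end{equation}
For $x=y$ this is trivial. For $x\ne y$, apply \eqref{key} with $F=P_tf$
and $h=\rho\vee\delta$. If $r\ge\delta$, then $h=\rho$ and we use the bound
$c\rho^{-\alpha}G\psi_t$ in \eqref{super}. If $r<\delta$, then $h=\delta$
and we use the bound $N\le c\delta^{-\alpha}D$.

(3) \emph{The first jump in $\Gamma$.} Let $\tau$ be the first time at
which $Z$ has a jump in $\Gamma$. It is exponential with parameter
$\nu(\Gamma)<\infty$. Take $X,Y$ as in (1), and let $S=t\wedge\tau$. The
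strong Markov property, applied to $X$ and $Y$ separately, gives
$u_t(x,y)=\Ee\,u_{t-S}(X_S,Y_S)$. Hence, by \eqref{ito},
\[
w_t(x,y)\ge\Ee\,w_{t-S}(X_S,Y_S)-\Ee\int_0^Sk_{t-s}(X_s,Y_s)\,ds.
\]
By \eqref{kw} and the compensation formula for the jumps of $Z$,
\begin{align*}
\Ee\int_0^Sk_{t-s}(X_s,Y_s)\,ds
&\le\Ee\int_0^S\!\!\int_\Gamma
w_{t-s}\big((X_{s-})^z,(Y_{s-})^z\big)\,\nu(dz)\,ds\\
&=\Ee\big[w_{t-\tau}(X_\tau,Y_\tau)\I_{\{\tau\le t\}}\big].
\end{align*}
Subtracting, we are left with
\[
w_t(x,y)\ge\Ee\big[w_0(X_t,Y_t)\I_{\{\tau>t\}}\big]\ge De^{-T\nu(\Gamma)}.
\]
This positive bound does not depend on $(t,x,y)$ and holds on the diagonal
too. It contradicts $\inf w=0$.
\end{proof}

\section{Proofs and an example}\label{sec4}

\subsection{Regularity}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Cutting the segment from $x$ to $y$ into $\lceil r\rceil$ equal parts, we
see from \eqref{b1} that we may take $B(r)=K_1r^\beta$ for $r\le1$ and
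$B(r)=2K_1r$ for $r>1$. Since $|P_tf|\le\|f\|_\infty$, the estimate
\eqref{grad} for one exponent implies it for all smaller ones. As
$1-\beta<\alpha$, we may therefore assume that $\theta\ge1-\beta$. Put
\[
m=p\wedge(\theta+\beta-1)\in[0,\theta],\qquad
\gamma=\frac{\alpha+m-\theta}{2}>0,
\]
and
\[
g(u)=\int_0^{u\wedge1}v^{\theta-1}(1-v^\gamma)^2\,dv.
\]
This is a modulus, constant on $[1,\infty)$, with
$g(1)(u\wedge1)\le g(u)\le(u\wedge1)^\theta/\theta\le u^m/\theta$. For
$0<v\le u\le1$,
\[
g'(v)-g'(u)\ge u^{\theta-1}\big[(1-v^\gamma)^2-(1-u^\gamma)^2\big]
\ge u^{\theta-1}(u^\gamma-v^\gamma)^2.
\]
Integrating over $v\in(0,u)$ gives, with $c_1=\int_0^1(1-v^\gamma)^2\,dv$,
\begin{equation}\label{gain1}
g(u)-ug'(u)\ge c_1u^{\theta+2\gamma}=c_1u^{\alpha+m},\qquad0<u\le1.
\end{equation}

For $t_0\in(0,1]$ and $\varepsilon\in(0,\kappa^\alpha/2]$, define
\[
\psi_t(r)=g(r/\ell_t),\qquad
\ell_t=\big(\varepsilon(t+t_0)\big)^{1/\alpha}\le\kappa,\qquad0\le t\le1.
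\]
We check \eqref{super}. For $r\ge\ell_t$ its left side is zero. So let
$u=r/\ell_t<1$. Then $\rho=r$, and \eqref{gain1} gives
\[
c\rho^{-\alpha}G\psi_t(r)\ge cc_1\ell_t^{-\alpha}u^m.
\]
On the other hand, $g'(u)\le u^{\theta-1}$ and
$g(u+v)-g(u)\le g(v)\le v^m/\theta$. Therefore
\begin{align*}
H\psi_t(r)&\le(K_0+K_1)\ell_t^{\beta-1}u^{\theta+\beta-1}
+\frac{(L_\sigma u)^m}{\theta}\int_{\{|z|>1\}}|z|^p\,\nu(dz),\\
-\partial_t\psi_t(r)&=\frac\varepsilon\alpha\,\ell_t^{-\alpha}\,ug'(u)
\le\frac\varepsilon\alpha\,\ell_t^{-\alpha}u^\theta.
\end{align*}
Since $\ell_t\le1$, there is a constant $C_0$, independent of $\varepsilon$
and $t_0$, such that
\[
H\psi_t(r)-\partial_t\psi_t(r)
\le C_0\big(\ell_t^{\alpha+\beta-1}+\varepsilon\big)\,\ell_t^{-\alpha}u^m.
\]
Now $\alpha+\beta>1$ and $\ell_t^\alpha\le2\varepsilon$. So we can fix
$\varepsilon$, independently of $t_0$, such that
$C_0(\ell_t^{\alpha+\beta-1}+\varepsilon)\le cc_1$. Then \eqref{super}
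holds with $T=1$ and $N=cc_1\ell_0^{-\alpha}$.

Let $f$ be Lipschitz with $\|f\|_\infty\le g(1)/2$. Since
$\psi_0(r)\ge g(1)(1\wedge(r/\ell_0))$, the function $f$ has modulus
$\psi_0$ once $t_0$ is small enough. Proposition \ref{P:comp} yields
\[
P_tf(x)-P_tf(y)\le g(r/\ell_t)
\le\theta^{-1}r^\theta(\varepsilon t)^{-\theta/\alpha},\qquad0<t\le1.
\]
The supremum of the left side over such $f$ is
$\frac12g(1)\|\delta_xP_t-\delta_yP_t\|_{\Var}$. This proves \eqref{grad}
for $t\le1$. For $t>1$, write $P_tf=P_1(P_{t-1}f)$.
\end{proof}

\subsection{Ergodicity}
We use two standard facts about the space $\mathscr P_1$ of probability
measures on $\R^d$ with a finite first moment; see \cite[Chapter 6]{Vi}.
It is complete under $W_1$. Moreover, by the Kantorovich--Rubinstein
theorem, $W_1(\mu_1,\mu_2)$ is the supremum of $\mu_1(f)-\mu_2(f)$ over
$1$-Lipschitz functions $f$, which by truncation may be taken bounded.

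Under the hypotheses of Theorem \ref{T2}, $P_t$ maps $\mathscr P_1$ into
itself. Indeed, the function $U(x)=(1+|x|^2)^{1/2}$ has bounded first and
second derivatives, and $\<b,\nabla U\>$ is bounded above by \eqref{b2}
with $y=0$. Since $\sigma$ is bounded and the large jumps have a first
moment, It\^o's formula gives $P_tU\le U+Ct$.

\begin{proof}[Proof of Theorem $\ref{T2}$]
After enlarging $K_1$, condition \eqref{b2} implies the same condition with
$\beta=0$. It is therefore enough to treat two cases:
\begin{itemize}
\item[(a)] $\alpha+\beta>1$, where we prove \eqref{w1};
\item[(b)] $\beta=0$, where we prove \eqref{tv}.
\end{itemize}
Let $B(r)$ be the right side of \eqref{b2}, and set
\[
K_3=K_0+L_\sigma\int_{\{|z|>1\}}|z|\,\nu(dz),\quad K=K_1+K_3+1,\quad
R=1\vee l_0\vee\frac{2K_3}{K_2}.
\]
By concavity, every modulus satisfies
$H\psi(r)\le(B(r)+K_3(r\wedge1))\psi'(r)$. Hence
\begin{equation}\label{H2}
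H\psi(r)\le
\begin{cases}
(K-1)r^\beta\psi'(r),&0<r\le R,\\
-\frac12K_2\,r\,\psi'(r),&r>R.
\end{cases}
\end{equation}

In case (a), let $a=0$ and $\gamma=1\wedge(\alpha+\beta-1)$. In case (b),
let $a=2K/c$ and $\gamma=1$. For a constant $M>0$ to be chosen, take
\[
\psi(r)=a\I_{\{r>0\}}+\int_0^r\big(e^{-Ms^\gamma}+e^{-MR^\gamma}\big)\,ds.
\]
This is a modulus with $e^{-MR^\gamma}\le\psi'\le2$. For $0<s\le r\le R$,
\[
\psi'(s)-\psi'(r)\ge e^{-Mr^\gamma}M(r^\gamma-s^\gamma)
\ge\tfrac12\psi'(r)\,M\gamma r^{\gamma-1}(r-s).
\]
Integrate this over $s\in(r-\rho,r)$ and use $\kappa r/R\le\rho\le1$. With
$c_2=c\gamma(\kappa/R)^{2-\alpha}/4$, we find
\[
c\rho^{-\alpha}G\psi(r)\ge ca\I_{\{r\le\kappa\}}
+c_2Mr^{1+\gamma-\alpha}\psi'(r),\qquad0<r\le R.
\]
In case (a) we have $1+\gamma-\alpha\le\beta$. In case (b) the first term
is at least $K\psi'(r)$ on $(0,\kappa]$, and $r^{1+\gamma-\alpha}$ is
bounded away from zero on $[\kappa,R]$. So in both cases we can fix $M$ so
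large that
\begin{equation}\label{gain2}
c\rho^{-\alpha}G\psi(r)\ge Kr^\beta\psi'(r),\qquad0<r\le R.
\end{equation}

We have $\psi(r)\le a+2r$, and either $a=0$ or $\beta=0$. Hence there is
$\lambda>0$ such that $\lambda\psi(r)\le r^\beta\psi'(r)$ on $(0,R]$ and
$\lambda\psi(r)\le\frac12K_2r\psi'(r)$ on $(R,\infty)$. By \eqref{H2} and
\eqref{gain2},
\[
H\psi(r)+\lambda\psi(r)\le Kr^\beta\psi'(r)\I_{\{r\le R\}}
\le(2KR)\wedge\big(c\rho^{-\alpha}G\psi(r)\big).
\]
Thus $\psi_t=e^{-\lambda t}\psi$ satisfies \eqref{super} for every $T$. By
Proposition \ref{P:comp},
\begin{equation}\label{contr}
P_tf(x)-P_tf(y)\le e^{-\lambda t}(a+2|x-y|)
\end{equation}
whenever $f\in B_b(\R^d)$ has modulus $\psi$. In case (a) this applies to
every bounded $f$ with Lipschitz constant at most $e^{-MR^\gamma}$, which
gives \eqref{w1}. In case (b) it applies whenever $\|f\|_\infty\le a/2$,
which gives \eqref{tv}.
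\end{proof}

\begin{proof}[Proof of Corollary $\ref{C3}$]
By \eqref{contr} in case (a) and duality,
\[
W_1(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}W_1(\mu_1,\mu_2),
\qquad\mu_1,\mu_2\in\mathscr P_1.
\]
So for large $T$ the map $P_T$ has a unique fixed point $\mu$ in
$\mathscr P_1$. Each $\mu P_t$ is again such a fixed point, so $\mu$ is
invariant. Taking $\mu_1=\delta_x$ and $\mu_2=\mu$ gives the bound for
$W_1$. Integrating \eqref{tv} against $\mu(dy)$ gives the bound for the
total variation. In particular $P_tf\to\mu(f)$ pointwise for
$f\in B_b(\R^d)$, so by dominated convergence every invariant probability
measure equals $\mu$.
\end{proof}

\subsection{An example}
It remains to justify the two comments made after Theorem \ref{T1}.

\begin{example}\label{Ex}
Let $d=1$, $\sigma=1$ and $\nu(dz)=\I_{\{|z|\le1/2\}}|z|^{-1-\alpha}\,dz$.
For $b(x)=nx$ the solution is $X_t=e^{nt}(x+M^n_t)$, where
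$M^n_t=\int_0^te^{-ns}\,dZ_s$. By Doob's inequality,
$\Ee\sup_{t\ge0}|M^n_t|^2\le C/n$.

(1) Take $n=1$ and $f=\I_{(0,\infty)}$. If $x$ is large, then
$P_tf(x)-P_tf(-x)\ge1/2$ for all $t$. So the right side of \eqref{grad}
cannot be replaced by one that vanishes at $t=1$ or tends to $0$ as
$t\to\infty$.

(2) Let $x_n\to\infty$ so fast that some smooth $b$ of linear growth
satisfies $b(x)=n(x-x_n)$ for $|x-x_n|\le2e^n$ and all $n$. Fix
$\delta\in(0,1)$ and $t\in(0,1]$. On the event
$\{\sup_s|M_s^n|<\delta\}$, the solutions from $x_n\pm\delta$ equal
$x_n+e^{ns}(\pm\delta+M^n_s)$ for $s\le1$. With $f_n=\I_{(x_n,\infty)}$,
it follows that
\[
P_tf_n(x_n+\delta)-P_tf_n(x_n-\delta)\to1\quad\text{as }n\to\infty.
\]
Since $\delta$ is arbitrary, H\"older continuity of $b$ on compact sets
alone gives no global H\"older bound for $P_tf$ in terms of $\|f\|_\infty$.
\end{example}

\begin{thebibliography}{99}

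\bibitem{BCCI} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert,
Lipschitz regularity of solutions for mixed integro-differential equations,
\emph{J. Differential Equations} \textbf{252} (2012), 6012--6060.

\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert, H\"older continuity
of solutions of second-order non-linear elliptic integro-differential
equations, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 1--26.

\bibitem{CHZ} Z.-Q.~Chen, Z.~Hao and X.~Zhang, H\"older regularity and
gradient estimates for SDEs driven by cylindrical $\alpha$-stable
processes, arXiv:2001.03873.

\bibitem{Eb} A.~Eberle, Reflection couplings and contraction rates for
diffusions, \emph{Probab. Theory Related Fields} \textbf{166} (2016),
851--886.

\bibitem{GMS} N.~Guillen, C.~Mou and A.~\'Swi\k{e}ch, Coupling L\'evy
measures and comparison principles for viscosity solutions,
arXiv:1805.06955.

\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully
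nonlinear second-order elliptic partial differential equations,
\emph{J. Differential Equations} \textbf{83} (1990), 26--78.

\bibitem{JZ} X.~Jin and X.~Zhang, Optimal rates for ergodic SDEs driven by
multiplicative $\alpha$-stable processes in Wasserstein-1 distance,
arXiv:2509.13014.

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, Global well-posedness
for the critical 2D dissipative quasi-geostrophic equation,
\emph{Invent. Math.} \textbf{167} (2007), 445--453.

\bibitem{LSW} M.~Liang, R.~L.~Schilling and J.~Wang, A unified approach to
coupling SDEs driven by L\'evy noise and some applications,
\emph{Bernoulli} \textbf{26} (2020), 664--693.

\bibitem{LW} M.~Liang and J.~Wang, Gradient estimates and ergodicity for
SDEs driven by multiplicative L\'evy noises via coupling,
\emph{Stochastic Process. Appl.} \textbf{130} (2020), 3053--3094.
Statements are quoted from arXiv:1801.05936.

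\bibitem{LuW} D.~Luo and J.~Wang, Refined basic couplings and
Wasserstein-type distances for SDEs with L\'evy noises,
\emph{Stochastic Process. Appl.} \textbf{129} (2019), 3129--3173.

\bibitem{Ma} M.~B.~Majka, Coupling and exponential ergodicity for
stochastic differential equations driven by L\'evy processes,
\emph{Stochastic Process. Appl.} \textbf{127} (2017), 4083--4125.

\bibitem{Po} A.~Porretta, Decay rates of convergence for Fokker--Planck
equations with confining drift, arXiv:2210.11090.

\bibitem{PP} A.~Porretta and E.~Priola, Global Lipschitz regularizing
effects for linear and nonlinear parabolic equations,
\emph{J. Math. Pures Appl.} \textbf{100} (2013), 633--686.

\bibitem{PR} A.~Porretta and D.~F.~Redaelli, Hypocoercivity estimates via
maximum principle in short and long time scales, arXiv:2611.26851.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer,
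Berlin, 2009.

\bibitem{WXZ} F.-Y.~Wang, L.~Xu and X.~Zhang, Gradient estimates for SDEs
driven by multiplicative L\'evy noise, \emph{J. Funct. Anal.}
\textbf{269} (2015), 3195--3219.

\bibitem{Wa} J.~Wang, $L^p$-Wasserstein distance for stochastic
differential equations driven by L\'evy processes, \emph{Bernoulli}
\textbf{22} (2016), 1598--1616.

\bibitem{YY} Q.-C.~Yang and K.~Yin, Strong and weak convergence rates for
slow-fast system driven by multiplicative L\'evy noises, arXiv:2603.03974.

\end{thebibliography}

\end{document}
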